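\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{prob}{Problem}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{\bf\Large Extensions of the Contact Number Bound to Mutually Touching Balls with Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bezdek and Reid asked for the largest number of sets of $s$ mutually touching balls in a packing of $n$ unit balls in $\R^d$. We solve this problem asymptotically in dimension $8$ for every $s$: the $E_8$ lattice is optimal, up to an error of exact order $n^{7/8}$. We prove the corresponding statement for the Leech lattice when $s\leq 5$. We then settle the two specific problems that Bezdek and Reid posed in dimension $3$. A packing of spherical caps of angular radius $\pi/6$ has at most $10$ touching triplets, and large octahedral pieces of the face-centered cubic lattice maximize neither triplets nor quadruples. Finally, we lower their bound of $11n/4$ on the number of touching quadruples to $32n/13$.

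\medskip
\noindent {\bf Keywords:} Clique; Contact graph; Sphere packing; Spherical code; $E_8$ lattice
\end{abstract}

\section{The contact number bound and an extension}

The {\it contact graph} of a packing of unit balls in $\R^d$ has the balls as its vertices, two of them being adjacent when they touch. Let $N_s(G)$ be the number of $s$-cliques of a graph $G$. We write $c_s(n,d)$ for the maximum of $N_s(G)$ over the contact graphs of all packings of $n$ unit balls in $\R^d$. It vanishes for $s>d+1$. The kissing number of $\R^d$ is denoted by $\tau_d$.

Harborth \cite{H74} determined $c_2(n,2)$ exactly. In higher dimensions, Bezdek proved the following bound, in fact with a slightly better second term.

\begin{thm}[Bezdek \cite{B02}]\label{Thm_B}
$c_2(n,d)<\frac12\tau_d n-2^{-d}n^{1-1/d}$, where $d\geq 4$ and $n\geq 2$.
\end{thm}

For $d=8$ and $d=24$ the main term is attained by the $E_8$ and Leech lattices \cite{L79,OS79}. More on touching pairs can be found in the survey of Bezdek and Khan \cite{BK} and in the recent paper \cite{S26}.

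Bezdek and Reid \cite{BR13} proposed the problem of determining $c_s(n,d)$ for $s\geq3$. They observed that Harborth's proof settles the planar case, and they gave estimates for $d=3$. Our main result solves the problem asymptotically for $d=8$. Define $\gamma_s$ by the table
\[
\begin{array}{c|cccccccc}
s&2&3&4&5&6&7&8&9\\ \hline
\gamma_s&120&2240&15120&48384&80640&69120&25920&1920
\end{array}
\]

\begin{thm}\label{Thm_E8}
Let $2\leq s\leq 9$. The contact graph $G$ of any finite packing of unit balls in $\R^8$ satisfies $N_s(G)\leq\frac{\gamma_s}{120}N_2(G)$. Moreover,
$$c_s(n,8)=\gamma_s n-\Theta(n^{7/8}).$$
\end{thm}

The proof works inside common neighborhoods. A {\it $(k,1/m)$-code} is a set of unit vectors in $\R^k$ whose pairwise inner products are at most $1/m$. Its contact graph joins the pairs with inner product exactly $1/m$.

The neighbors of a ball in $\R^d$ induce the contact graph of a $(d,1/2)$-code. If $x$ is a point of a $(k,1/m)$-code, then projecting its neighbors to $x^\perp$ and normalizing changes an inner product $t$ into $\frac{m^2t-1}{m^2-1}$. So these neighbors induce the contact graph of a $(k-1,1/(m+1))$-code. Hence, for a $j$-clique $Q$ of $G$, the graph $G_Q$ induced by the common neighbors of $Q$ is the contact graph of a $(d-j+1,1/(j+1))$-code. Double counting gives
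\begin{equation}\label{sum}
\binom{j+i}{j}N_{j+i}(G)=\sum_{Q}N_i(G_Q),
\end{equation}
where $Q$ runs over the $j$-cliques. Such sums over neighborhoods were used for $d=3$ in \cite{BR13}, and by Ning and Peng \cite{NP20} to compare consecutive clique counts in graphs without long paths.

Let $A(k,1/m)$ be the largest size of a $(k,1/m)$-code. We use the following known values.

\begin{lem}\label{Lem_codes}
{\rm (i)} {\rm(\cite{L79,OS79}; see \cite[Table 1]{CK07})} $A(8,1/2)=240$, $A(7,1/3)=56$, $A(6,1/4)=27$, $A(5,1/5)=16$, $A(24,1/2)=196560$, $A(23,1/3)=4600$ and $A(22,1/4)=891$.

\noindent{\rm (ii)} {\rm(Bachoc and Vallentin \cite{BV09})} $A(4,1/6)=10$. Up to isometry, the only code of this size consists of the normalized edge midpoints of a regular simplex.

\noindent{\rm (iii)} {\rm(Sch\"utte and van der Waerden \cite{SW51,SW53})} $A(3,1/2)=12$. Among seven points of the sphere in $\R^3$, two are less than $78^\circ$ apart, so $A(3,1/7)=6$.
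\end{lem}

On the circle we clearly have $A(2,1/3)=5$ and $A(2,1/8)=4$. Code sizes alone give the right constant in Theorem \ref{Thm_E8} only for $s\leq 7$. The cases $s=8$ and $s=9$ need the next two lemmas.

\begin{lem}\label{Lem_small}
The contact graph of a $(3,1/7)$-code contains no $K_{2,3}$ and has at most $9$ edges. The contact graph of a $(4,1/6)$-code contains no $K_{3,3}$.
\end{lem}
\begin{proof}
Take $k-1$ points of the code, where $k\in\{3,4\}$ is the dimension. They are affinely independent. If they have a common neighbor, they lie in an affine hyperplane missing the origin, so they are linearly independent. Their common neighbors then lie on a line, and there are at most two of them. This excludes $K_{2,3}$ and $K_{3,3}$.

Now let $\Gamma$ be the contact graph of a $(3,1/7)$-code. Since $\Gamma\neq K_5$, we may assume it has six vertices. Its degrees are at most $A(2,1/8)=4$, so its complement $\overline\Gamma$ has no isolated vertex. As $\Gamma$ has no $K_{2,3}$, every set of two vertices has at least two neighbors outside it in $\overline\Gamma$. Thus each leaf of $\overline\Gamma$ is adjacent to a vertex of degree at least $3$, and different leaves have different neighbors. So $\overline\Gamma$ has average degree at least $2$, and $\Gamma$ has at most $15-6=9$ edges.
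\end{proof}

\begin{lem}\label{Lem_five}
The contact graph of a $(4,1/6)$-code has at most five $4$-cliques.
\end{lem}

Lemma \ref{Lem_five} is proved in Section 2.

\smallskip
\noindent{\bf Proof of Theorem \ref{Thm_E8}.}
Write $N_s=N_s(G)$. By \eqref{sum} with $i=1$ and Lemma \ref{Lem_codes},
$$3N_3\leq56N_2,\quad 4N_4\leq27N_3,\quad 5N_5\leq16N_4,\quad 6N_6\leq10N_5,\quad 7N_7\leq6N_6.$$
Taking $(j,i)=(6,2)$ and $(j,i)=(5,4)$ in \eqref{sum}, Lemmas \ref{Lem_small} and \ref{Lem_five} give
$$28N_8\leq9N_6,\qquad 126N_9\leq5N_5.$$
The numbers $\gamma_s$ satisfy all seven relations with equality. Hence $N_s\leq\frac{\gamma_s}{120}N_2$, and Theorem \ref{Thm_B} gives the upper bound on $c_s(n,8)$.

The $240$ neighbors of a point of $E_8$ are the vertices of the Gosset polytope $4_{21}$, whose edge length equals its circumradius. Its numbers of simplicial faces with $1,\dots,8$ vertices are
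$$240,\ 6720,\ 60480,\ 241920,\ 483840,\ 483840,\ 207360,\ 17280$$
(see \cite{C73}). So every ball of the $E_8$ packing lies in at least $s\gamma_s$ cliques of size $s$. Among the $n$ balls nearest to the origin, all but $O(n^{7/8})$ keep all their neighbors. This gives the lower bound. {\hfill$\Box$}

\smallskip
A similar argument applies to the Leech lattice. For $s=5$ we bound the average degree of a code by the method of Delsarte, Goethals and Seidel \cite{DGS77}. The cases $s\geq6$ remain open.

\begin{thm}\label{Thm_Leech}
Let $(a_1,a_2,a_3,a_4)=(196560,4600,891,336)$. For $2\leq s\leq5$,
$$c_s(n,24)=\frac{a_1\cdots a_{s-1}}{s!}\,n-\Theta(n^{23/24}).$$
\end{thm}
\begin{proof}
The monic Gegenbauer polynomials for the sphere in $\R^{22}$ begin with $P_1=t$, $P_2=t^2-\frac1{22}$, $P_3=t^3-\frac18t$,
$$P_4=t^4-\tfrac3{13}t^2+\tfrac1{208},\qquad P_5=t^5-\tfrac5{14}t^3+\tfrac{15}{728}t.$$
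They satisfy $\sum_{x,y\in X}P_i(\langle x,y\rangle)\geq0$ for every finite set $X$ of unit vectors \cite{DGS77}. Put
\begin{align*}
f(t)&=(2t+1)^2(8t+1)^2(31t-10)\\
&=7936P_5+7360P_4+\tfrac{26084}{7}P_3+\tfrac{12980}{13}P_2+\tfrac{3465}{26}P_1.
\end{align*}
Let $X$ be a $(22,1/4)$-code with $e$ contacts. Since $f\leq0$ on $[-1,1/4]$,
$$0\leq\sum_{x,y\in X}f(\langle x,y\rangle)\leq|X|f(1)+2ef(1/4)=729\left(21|X|-\frac e8\right).$$
Thus $e\leq168|X|$. Summing over the triangles $Q$ of a contact graph in $\R^{24}$, we get $10N_5\leq168\cdot4N_4$ from \eqref{sum}. Together with Lemma \ref{Lem_codes}, this shows $(j+1)N_{j+1}\leq a_jN_j$ for $j=2,3,4$. Theorem \ref{Thm_B} now gives the upper bound.

In the Leech packing every $j$-clique with $j\leq4$ has exactly $a_j$ common neighbors \cite[Chapter 14]{CS99}. The $n$ balls nearest to the origin give the lower bound as before.
\end{proof}

\section{Clusters of simplices}

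In this section $X$ is a $(k,1/m)$-code with $(k,m)=(3,2)$ or $(4,6)$. A {\it simplex} is a $k$-clique of its contact graph. Two simplices are {\it adjacent} if they share $k-1$ points. A {\it cluster} is a connected component of this adjacency relation, and its {\it size} is its number of simplices.

A simplex is a basis of $\R^k$. If $T\cup\{x\}$ and $T\cup\{x'\}$ are adjacent, then $x'$ is the mirror image of $x$ in the span of $T$. Therefore $T$ lies in no third simplex, and
\begin{equation}\label{reflect}
x+x'=\lambda\sum_{y\in T}y,\qquad \lambda=\frac{2}{m+k-2}.
\end{equation}
Here $\lambda=2/3$ or $\lambda=1/4$, respectively.

\'Swierczkowski \cite{S59} showed that a chain of regular tetrahedra never closes up. The next lemma adapts the argument by denominators used for that theorem; see also Mason \cite{M72}.

\begin{lem}\label{Lem_cluster}
A cluster of size $t$ can be built from one simplex by attaching adjacent simplices one at a time, each of which brings a new point. In particular it has $t+k-1$ points. A simplex outside the cluster contains at most $k-2$ of them.
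\end{lem}
\begin{proof}
Let $\sigma_0,\dots,\sigma_r$, with $r\geq1$, be a sequence of simplices in which consecutive ones are adjacent and $\sigma_{i+1}\neq\sigma_{i-1}$. Let $y\in\sigma_0\setminus\sigma_1$ and $z_i\in\sigma_i\setminus\sigma_{i-1}$. The linear function $\varphi(x)=m\langle x,y\rangle$ takes integer values on $\sigma_0$.

Let $|\cdot|_p$ be the $p$-adic absolute value, where $p=3$ if $k=3$ and $p=2$ if $k=4$. By \eqref{reflect}, $\varphi(z_1)$ is $-2/3$ or $-21/4$, so $|\varphi(z_1)|_p=|\lambda|_p>1$. Suppose $|\varphi(z_i)|_p=|\lambda|_p^i$ and $|\varphi|_p$ is smaller on the rest of $\sigma_i$. Since $\sigma_{i+1}\neq\sigma_{i-1}$, we have $z_i\in\sigma_{i+1}$. Then \eqref{reflect} and the ultrametric inequality give $|\varphi(z_{i+1})|_p=|\lambda|_p^{i+1}$. By induction $\varphi(z_r)$ is not an integer. Hence $z_r\notin\sigma_0$, and $z_r$ is not adjacent to $y$.

It follows that the adjacency graph of a cluster is a tree. Build this tree by adding leaves. Let $\sigma$ be a new simplex, and let $z$ be its point outside the simplex to which it is attached. Applying the above to the path from any earlier simplex to $\sigma$ shows that $z$ is a new point. If $y\notin\sigma$ is an earlier point, a shortest such path from a simplex containing $y$ shows that $z$ is not adjacent to $y$.

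So every clique on the points of the cluster lies in one of its simplices, namely the one that brought its last point. A simplex with $k-1$ points in the cluster is therefore equal or adjacent to a simplex of the cluster, and belongs to it.
\end{proof}

\smallskip
\noindent{\bf Proof of Lemma \ref{Lem_five}.}
Suppose that a $(4,1/6)$-code $X$ has at least six simplices. The ten-point code of Lemma \ref{Lem_codes}(ii) has the line graph of $K_5$ as its contact graph, and this has exactly five $4$-cliques. Hence $|X|\leq9$. Recall that each point has at most $6$ neighbors, adjacent points have at most $4$ common neighbors, and there is no $K_{3,3}$.

If $T\cup\{x\}$ and $T\cup\{x'\}$ are adjacent simplices, we call $x$ and $x'$ {\it opposite}, and we call $T$ their {\it equator}. We reach a contradiction through five claims.

\begin{claim}\label{c-opp}
A point is opposite to at most one point. The common neighbors of two opposite points are exactly the points of their equator.
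\end{claim}
\begin{proof}
By \eqref{reflect}, $\langle x,x'\rangle=-7/8$, so $\|x+x'\|=1/2$. Two points opposite to $x$ would be at distance at most $1$, and their inner product would be at least $1/2$. If $z$ is adjacent to $x$ and $x'$, then \eqref{reflect} gives $\sum_{y\in T}\langle z,y\rangle=4/3$. This sum is at most $1/2$ unless $z\in T$.
\end{proof}

\begin{claim}
Every cluster has size at most $3$.
\end{claim}
\begin{proof}
By Claim \ref{c-opp}, a cluster of size $t$ yields $t-1$ disjoint opposite pairs. So $t\leq5$. By Lemma \ref{Lem_cluster}, each other simplex has at least two points outside the cluster. If $t=5$, the cluster has eight points and there is no other simplex, a contradiction.

Let $t=4$. The cluster has seven points, so there are exactly two points $u,w$ outside it, and both lie in all other simplices. There are at least two other simplices. Hence $u$ and $w$ have three common neighbors in the cluster. Attaching a simplex removes at most one point from the intersection of the simplices, so some point $z$ lies in all four simplices of the cluster. It has six neighbors there, and so it is not adjacent to $u$. Thus $u,w,z$ have three common neighbors, which is impossible.
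\end{proof}

\begin{claim}\label{c-two}
Every cluster has size at most $2$.
\end{claim}
\begin{proof}
A cluster of size $3$ consists of two points $a,b$ lying in all its simplices and a set $P$ of four more points. There are at most three outside points. Each of $a,b$ has at most one outside neighbor, so neither lies in another simplex. Since there is no $K_{3,3}$, each outside point has at most two neighbors in $P$. Say that another simplex has type $i$ if it has $i$ points in $P$; here $i\in\{1,2\}$.

Suppose first that three outside points have two common neighbors $p,p'\in P$. Then $p$ and $p'$ have five common neighbors, so they are not adjacent. In this case there is no simplex of type $2$, and there are at most two of type $1$.

Otherwise there is at most one simplex of type $1$. There is also at most one of type $2$. Indeed, two of them would use different pairs of outside points, and all three outside points would have the same two neighbors in $P$. In both cases $X$ has at most five simplices.
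\end{proof}

Call a point {\it heavy} if it lies in at least three simplices.

\begin{claim}\label{c-heavy}
A heavy point $v$ has six neighbors and lies in exactly three simplices. Two of them form a cluster with $v$ on its equator. The third is $\{v,x,u,w\}$, where $x$ is one of the two opposite points of this cluster and $u,w$ lie outside the cluster.
\end{claim}
\begin{proof}
The simplices at $v$ correspond to the triangles of the graph $L$ induced by its neighbors. This graph has at most six vertices and maximum degree at most $4$. Three pairwise edge-disjoint triangles of $L$ must meet pairwise in three distinct vertices, and these vertices form a triangle sharing an edge with each of them. So some two triangles of $L$ share an edge. By Claim \ref{c-two} they give a cluster of size $2$. It has $v$ on its equator; let $x,x'$ be its opposite points.

By Lemma \ref{Lem_cluster}, any further simplex at $v$ contains two neighbors $u,w$ of $v$ outside the cluster. These are the only outside neighbors of $v$, so its fourth point is in the cluster. That point is not on the equator, as it would have degree $5$ in $L$. Hence it is $x$ or $x'$. By Claim \ref{c-opp}, only one of these is adjacent to $u$.
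\end{proof}

\begin{claim}\label{c-single}
An equator contains at most two heavy points. If it contains two, then $X$ has a cluster of size $1$.
\end{claim}
\begin{proof}
Let $T$ be the equator of $x,x'$, and let $v,v'\in T$ be heavy. Let $S,S'$ be their third simplices from Claim \ref{c-heavy}. Suppose that both contain $x$. Then $x$ is heavy, with simplices $S$, $S'$ and $T\cup\{x\}$. The last is in a different cluster from the first two, so $S,S'$ form a cluster by Claim \ref{c-heavy}. This cluster contains the three points $x,v,v'$ of $T\cup\{x\}$, contrary to Lemma \ref{Lem_cluster}. The same holds for $x'$, and the first assertion follows.

We may now write $S=\{v,x,u,w\}$ and $S'=\{v',x',u',w'\}$. By Claim \ref{c-opp}, the points $u,w,u',w'$ are distinct, and so all nine points of $X$ have been listed. The same claim shows that the neighbors of $x$ are just $T\cup\{u,w\}$. Thus $x$ is not heavy, and no simplex adjacent to $S$ contains $x$. A simplex adjacent to $S$ would therefore contain $u$ and the point opposite to $x$, which is $x'$. But $u$ and $x'$ are not adjacent. So $S$ is a cluster by itself.
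\end{proof}

Let $t\geq 6$ be the number of simplices and $h$ the number of heavy points. By Claim \ref{c-heavy}, $4t\leq18+h\leq27$. Hence $t=6$ and $h\geq6$. There are at most three equators, and every heavy point lies on one. By Claim \ref{c-single} there are exactly three, each with two heavy points. Their clusters use all six simplices, yet Claim \ref{c-single} provides a cluster of size $1$. This contradiction proves Lemma \ref{Lem_five}. {\hfill$\Box$}

\section{Solutions of two problems of Bezdek and Reid}

A packing of spherical caps of angular radius $\pi/6$ is the same thing as a $(3,1/2)$-code. Bezdek and Reid obtained their bounds in $\R^3$ by studying such packings.

\begin{thm}[Bezdek and Reid \cite{BR13}]\label{Thm_BR}
A packing of caps of angular radius $\pi/6$ has at most $25$ touching pairs and at most $11$ touching triplets. Moreover, for $n\geq4$,
$$c_2(n,3)<6n-0.926n^{2/3},\qquad c_3(n,3)\leq\tfrac{25}3n,\qquad c_4(n,3)\leq\tfrac{11}4n.$$
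\end{thm}

They also showed that the octahedron $O_k$ in the face-centered cubic lattice, with $k$ balls on each edge, has $n_k=\frac{2k^3+k}3$ balls and
\begin{equation}\label{octa}
N_3(O_k)=8n_k-12k^2+4k,\qquad N_4(O_k)=2n_k-4k^2+2k.
\end{equation}
They posed two problems.

\begin{prob}[Bezdek and Reid \cite{BR13}]\label{P1}
Is $c_3(n_k,3)=N_3(O_k)$ for all large $k$? Is $c_4(n_k,3)=N_4(O_k)$ for all large $k$?
\end{prob}

\begin{prob}[Bezdek and Reid \cite{BR13}]\label{P2}
Can the numbers $25$ and $11$ in Theorem \ref{Thm_BR} be replaced by $24$ and $10$?
\end{prob}

Examples in \cite{BR13} show that $24$ and $10$ would be best possible. For touching pairs the answer comes from the following computer-assisted theorem.

\begin{thm}[Flatley, Tarasov, Taylor and Theil \cite{FTTT13}]\label{Thm_FTTT}
A $(3,1/2)$-code with twelve points has at most $24$ contacts. Equality holds only for the cuboctahedron and the twisted cuboctahedron.
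\end{thm}

Both extremal graphs have exactly eight triangles. We complete the solution of Problem \ref{P2} by treating triplets.

\begin{thm}\label{Thm_ten}
A packing of caps of angular radius $\pi/6$ has at most $10$ touching triplets. If it has at most eleven caps, then it has at most $23$ touching pairs.
\end{thm}
\begin{proof}
Let the contact graph have $q\geq4$ vertices, $e$ edges and $t$ triangles, and let the triangles form $c$ clusters. Drawn with geodesic arcs, the graph is plane. Extend it to a triangulation. This adds $3q-6-e$ edges, each lying on two of the $2q-4$ faces. Therefore
\begin{equation}\label{planar}
t\geq2e-4q+8.
\end{equation}
By Lemma \ref{Lem_cluster}, a cluster of size $r$ has $r+2$ points and $2r+1$ edges. Different clusters share no edge, so $e\geq2t+c$. With \eqref{planar}, this gives
\begin{equation}\label{points}
4q\geq3t+2c+8.
\end{equation}

Suppose $t\geq11$. A single cluster would have at least $13$ points, so $c\geq2$. Then $e\geq24$, and \eqref{points} forces $q=12$. Theorem \ref{Thm_FTTT} now gives $t=8$, a contradiction. The second assertion follows from \eqref{planar} and $t\leq10$.
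\end{proof}

By \eqref{octa}, the octahedra fall short of $8n$ triplets by $(15.72\ldots+o(1))n^{2/3}$, and short of $2n$ quadruples by $(5.24\ldots+o(1))n^{2/3}$. The next theorem therefore shows that both equalities in Problem \ref{P1} fail for every large $k$.

\begin{thm}\label{Thm_octa}
For all sufficiently large $n$,
$$8n-15.12n^{2/3}\leq c_3(n,3)\leq8n-0.05n^{2/3}\quad\text{and}\quad c_4(n,3)\geq2n-4.73n^{2/3}.$$
\end{thm}
\begin{proof}
Let $b$ be the number of balls with fewer than twelve neighbors. By Theorem \ref{Thm_BR}, $12b\geq12n-2N_2>1.852n^{2/3}$. Theorems \ref{Thm_FTTT} and \ref{Thm_ten} give $3N_3\leq24n-b$, and the upper bound follows.

For a finite subset $Y$ of the face-centered cubic lattice, put $D_3=8|Y|-N_3$ and $D_4=2|Y|-N_4$. Seen from a corner, $O_k$ begins with square layers of $1^2,2^2,\dots,k^2$ points. Every triangle or tetrahedron meets exactly two consecutive layers.

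The $i$th layer has $i^2$ points and $2i(i-1)$ edges. For $i<k$, each of these points forms four triangles with edges of the next layer. Each of these edges forms two triangles and one tetrahedron with points of the next layer. So the two layers span $8i^2-4i$ triangles and $2i^2-2i$ tetrahedra. Deleting the first $j$ layers thus lowers $D_3$ by $2j(j+1)$ and $D_4$ by $j(j+1)$.

Do this at all six corners of $O_{3j}$. The deleted sets are disjoint, and counting a destroyed clique twice would only overestimate the loss. By \eqref{octa}, we obtain a set of $16j^3-3j^2$ points with $D_3\leq96j^2$ and $D_4\leq30j^2$.

The lattice has eight translation classes of contact triangles and two of contact tetrahedra. The lexicographically largest point of $Y$ lies in at most one clique of $Y$ from each class. Hence deleting it increases neither $D_3$ nor $D_4$. Given $n$, take the least $j$ with $16j^3-3j^2\geq n$, and delete points in this way until $n$ remain. Since $j=(n/16)^{1/3}+O(1)$, the lower bounds follow from $96/16^{2/3}<15.12$ and $30/16^{2/3}<4.73$.
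\end{proof}

\section{Touching quadruples in three dimensions}

As noted in \cite{BR13}, a positive answer to Problem \ref{P2} gives $c_4(n,3)\leq\frac52n$. No better constant can be obtained from a bound valid for each single ball. By comparing neighboring balls we can go below it.

\begin{thm}\label{Thm_quad}
$c_4(n,3)\leq\frac{32}{13}n$ for every $n$.
\end{thm}

We do not determine the best constant, which lies between $2$ and $32/13$. The proof uses the two computer-assisted local statements from which Hales derived Fejes T\'oth's conjecture on packings with kissing number twelve.

\begin{thm}[Hales \cite{H12}]\label{Thm_Hales}
Let a ball $B$ in a packing of unit balls in $\R^3$ have twelve neighbors.

\noindent{\rm(i)} Every other ball not touching $B$ has its center at distance at least $2.52$ from the center of $B$.

\noindent{\rm(ii)} If any two neighbors of $B$ either touch or have centers at distance at least $2.52$, then their contact graph is that of the cuboctahedron or the twisted cuboctahedron.
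\end{thm}

\begin{lem}\label{Lem_twelve}
A $(3,1/2)$-code with ten contact triangles has twelve points.
\end{lem}
\begin{proof}
Suppose it has at most eleven. Discard the points in no triangle, and let $H$ be the plane graph formed by the edges of the ten triangles. The number $c$ of clusters is at least $2$ by Lemma \ref{Lem_cluster}. By \eqref{points}, $H$ has eleven vertices and $c\leq3$.

The graph $H$ has $20+c$ edges and no bridges. The ten triangles are faces. By Euler's formula there are at least $c+1$ other faces. Each has boundary length at least $4$, and these lengths sum to $10+2c$. So the lengths are $(4,4,4,4)$ if $c=3$, and $(4,5,5)$ or $(4,4,6)$ if $c=2$. Let $\theta=\arccos\frac13$ be the angle of a contact triangle. The triangles have total area $10(3\theta-\pi)=5.51\ldots$, so the other faces have total area greater than $7.05$.

A face of length at most $5$ is bounded by a simple closed curve of length at most $5\pi/3$. By the spherical isoperimetric inequality, one side of this curve has area at most $2\pi-\pi\sqrt{11}/3<2.82$. That side cannot contain the ten triangles, so it is the face.

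In particular, a face of length $4$ is a convex spherical rhombus. Its angles $\alpha,\beta$ satisfy
\begin{equation}\label{rhombus}
\tan\frac\alpha2\,\tan\frac\beta2=\frac1{\cos(\pi/3)}=2.
\end{equation}
Both angles are at least $\theta$, and so by \eqref{rhombus} both are at most $2\theta$. Also $\tan\frac{\alpha+\beta}2=-\tan\frac\alpha2-\tan\frac\beta2\leq-2\sqrt2$. Hence the area $2(\alpha+\beta)-2\pi$ is at most $2\pi-4\theta<1.36$. Since $4\cdot1.36$ and $1.36+2\cdot2.82$ are less than $7.05$, only the case $(4,4,6)$ remains.

Here the two clusters have $14$ points counted with multiplicity, so exactly three points are shared. Each rhombus thus has an unshared vertex. The triangles at that vertex form one fan of $j\leq4$ triangles, so the angle of the rhombus there is $2\pi-j\theta$. As this is at most $2\theta$, it equals $2\pi-4\theta$, which is less than $\pi-\theta$. Since $\alpha=\beta=\pi-\theta$ solves \eqref{rhombus}, the two neighboring angles exceed $\pi-\theta$. They must therefore lie at shared points.

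The two rhombi give four such angles. But at a shared point the angles not covered by triangles sum to at most $2\pi-2\theta$, so each of the three shared points carries at most one. This is a contradiction.
\end{proof}

\smallskip
\noindent{\bf Proof of Theorem \ref{Thm_quad}.}
Let $U$ be the set of balls lying in ten touching quadruples. By Theorem \ref{Thm_ten}, every other ball lies in at most nine. Let $W$ be the set of balls with at most eleven neighbors. By Lemma \ref{Lem_twelve}, $U$ and $W$ are disjoint.

The neighbors of a ball in $U$ span ten triangles rather than eight. By Theorem \ref{Thm_Hales}(ii), two of them have centers at a distance strictly between $2$ and $2.52$. Both belong to $W$ by Theorem \ref{Thm_Hales}(i). Counting the contacts between $U$ and $W$ gives $2|U|\leq11|W|\leq11(n-|U|)$. Therefore
$$4N_4\leq9n+|U|\leq9n+\frac{11}{13}n=\frac{128}{13}n,$$
as required. {\hfill$\Box$}

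\end{document}
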